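\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\spec}{sp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A growth criterion for $L^p$ spectra of measures]
{A growth criterion for the $L^p$ spectra of measures,
and all Bernoulli convolutions with natural spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which symmetric probability measures $\mu$ on a second
countable locally compact abelian group have the same spectrum on
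$L^p$ as on $L^2$. This happens exactly when the operation
$A\mapsto A\cup\{\mu*\one_A>\eta\}$, iterated, increases Haar measure
subexponentially for every $\eta>0$. The property is therefore the
same for all $p\in(1,\infty)\setminus\{2\}$, and it passes to every
complex measure absolutely continuous with respect to $\mu$. For an
infinite Bernoulli convolution on the circle, with arbitrary
coefficients, it holds if and only if the sets of large Fourier
coefficients are $\Lambda(q)$ sets. It fails for the law of
$\sum\pm1/k!$, and it can fail in the presence of a spectral gap.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $G$ be a second countable locally compact abelian group, for
instance $S^1=\R/\Z$, and write $|A|$ for Haar measure. A finite
complex measure $\nu$ on $G$ acts on $L^p(G)$ by $T_\nu f=\nu*f$. Its
spectrum on $L^p$ is called \emph{natural} if
\begin{equation}\label{nat}
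\spec(T_\nu,L^p)=\spec(T_\nu,L^2)=\overline{\wh\nu(\wh G)}.
\end{equation}
Failure of (\ref{nat}) for $p=1$ is the Wiener--Pitt phenomenon.
Igari \cite{Ig} discovered that (\ref{nat}) can fail for any $p\ne2$,
and Sato \cite{Sato} gave an example which is a symmetric probability
measure.

Several sufficient conditions are known on the circle for
$1<p<\infty$. Sarnak \cite{Sar} obtained (\ref{nat}) when
$\overline{\wh\nu(\Z)}$ has capacity zero, and applied this to the
Cantor--Lebesgue measure. Sidorov and Solomyak \cite{SS} verified his
condition for Bernoulli convolutions with a Pisot ratio, which
completed the case of constant ratio. It is also enough that $\nu$ be
$L^p$-improving \cite{GHR}, as Cantor--Lebesgue measures are
\cite{Ch}. For related work see \cite{Za,CL}, and for $p=1$ see
\cite{OSW}.

The purpose of this paper is to give a necessary and sufficient
condition for all symmetric probability measures $\mu$. For $\eta>0$
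and a Borel set $A\subset G$, put
\[
U_\eta A=A\cup\{x:\ \mu*\one_A(x)>\eta\},\qquad
v_\eta(n)=\sup_{0<|A|<\infty}\frac{|U_\eta^nA|}{|A|}.
\]
Thus $U_\eta$ adjoins the points from which a random step lands in $A$
with probability greater than $\eta$. The sequence $v_\eta(n)$ is
submultiplicative, and $v_\eta(1)\le1+1/\eta$. We say that $\mu$ has
\emph{subexponential growth} if $v_\eta(n)^{1/n}\to1$ for every
$\eta>0$. Let
\[
\sigma=\exp(\mu-\de_0)=e^{-1}\sum_{j\ge0}\mu^{*j}/j!\,.
\]

\begin{thm}\label{main}
For a symmetric probability measure $\mu$ on $G$ the following are
equivalent:
\begin{enumerate}
\item[(i)] $\spec(T_\mu,L^p)\subset\R$ for some $p\in(1,\infty)$,
$p\ne2$;
\item[(ii)] $\mu$ has subexponential growth;
\item[(iii)] every complex measure $\nu\ll\sigma$ has natural spectrum
on $L^p$ for every $p\in(1,\infty)$.
\end{enumerate}
\end{thm}

\begin{cor}
For symmetric probability measures, the validity of \eqref{nat} does
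not depend on $p\in(1,\infty)\setminus\{2\}$, and it depends only on
the null sets of the measure.
\end{cor}

\begin{rmk}
That subexponential growth should force $p$-independence of spectra is
a principle going back to Hulanicki \cite{Hu} for groups and Sturm
\cite{St} for manifolds. There the growth is that of balls. Here the
group may be compact, the growth belongs to the measure, and the
converse holds as well.
\end{rmk}

For Bernoulli convolutions the criterion can be read off the Fourier
coefficients. Let $r_1,r_2,\dots$ be any non-zero real numbers with
$\sum r_k^2<\infty$. Let $\mu$ be the law on $S^1$ of $\sum\e_kr_k$,
where the $\e_k$ are independent fair signs, so that
\begin{equation}\label{bern}
\wh\mu(n)=\prod_{k\ge1}\cos(2\pi nr_k).
\end{equation}
Put $E_\e=\{n\in\Z:|\wh\mu(n)|\ge\e\}$. Recall that $E\subset\Z$ is a
\emph{$\Lambda(q)$ set}, $q>2$, if $\|f\|_q\le C\|f\|_2$ for all
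trigonometric polynomials with frequencies in $E$.

\begin{thm}\label{thm2}
For the measure \eqref{bern} the following are equivalent:
\begin{enumerate}
\item[(a)] its spectrum is natural for some $p\in(1,\infty)$, $p\ne2$;
\item[(b)] its spectrum is natural for all $p\in(1,\infty)$;
\item[(c)] each $E_\e$, $\e>0$, is a $\Lambda(q)$ set for all
$q\in(2,\infty)$;
\item[(d)] each $E_\e$, $\e>0$, is a $\Lambda(q)$ set for some $q>2$;
\item[(e)] $\sup_{0<|A|\le\de}\|\mu*\one_A\|_2^2/|A|\to0$ as
$\de\to0$.
\end{enumerate}
\end{thm}

The substance here is (a)$\Rightarrow$(e). The equivalence of (c), (d)
and (e) is elementary, and is in the spirit of Hare's description of
$L^p$-improving measures \cite{Ha}. These conditions can fail, and the
last theorem exhibits two ways in which they do.

\begin{thm}\label{thm3}
\begin{enumerate}
\item[(i)] If the measure \eqref{bern} has
$\sup_{n\ne0}|\wh\mu(n)|=1$, then for $1<p<\infty$
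\[
\spec(T_\mu,L^p)\supset
\bigl\{e^{-\zeta}:\ |\arg\zeta|\le\arcsin|1-2/p|\bigr\}.
\]
\item[(ii)] There is a measure \eqref{bern} with
$\sup_{n\ne0}|\wh\mu(n)|<1$ whose spectrum is non-real for every
$p\in(1,\infty)\setminus\{2\}$.
\end{enumerate}
\end{thm}

Part (i) applies to $r_k=1/k!$, as one sees by taking $n=m!$.

\section{Proof of the criterion: the model case}\label{model}

The reason for non-real spectrum is the existence of probability
densities $W$ which behave along the random walk like non-constant
exponentials. Their powers $W^z$ are then approximate eigenfunctions.
In this section we assume that such densities are given. In
Section~\ref{general} we construct them whenever (ii) or (iii) of
Theorem~\ref{main} fails. Theorems~\ref{thm2} and~\ref{thm3} are proved
in Section~\ref{other}.

We work with $\sigma$, which is symmetric and has
$\sigma(\{0\})\ge1/e$. If $T_\mu$ has real spectrum, so does
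$T_\sigma$. Also, $\sigma$ has subexponential growth if and only if
$\mu$ does. Indeed, $U^\mu_\eta A\subset U^\sigma_{\eta/e}A$.
Conversely, induction gives
$\mu^{*j}*\one_A\le\one_{(U^\mu_\eta)^jA}+j\eta$, whence
$U^\sigma_{2\eta}A\subset(U^\mu_\eta)^JA$ for some $J=J(\eta)$. In this
section and the next, $U_\eta$ and $v_\eta$ refer to $\sigma$.

All functions are Borel and defined everywhere. For a probability
density $W$, let $\PP_W$ and $\E_W$ refer to independent variables
$x,y,y',y_1,y_2,\dots$, where $x$ has density $W$ and the others have
law $\sigma$. Suppose that $\chi:G\times G\to\{0,1\}$ satisfies
$\chi(x+y,-y)=\chi(x,y)$. We think of $\chi$ as marking the permitted
steps, and put
\begin{gather*}
x'=x+\chi(x,y')y',\qquad Qf(x)=\int f(x')\,d\sigma(y'),\\
\rho(x,y)=\chi(x,y)\,W(x+y)/W(x).
\end{gather*}
Let $\iota$ be the involution which replaces $(x,y)$ by $(x+y,-y)$ if
$\chi(x,y)=1$, and does nothing otherwise. Define $\iota'$ likewise
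with $y'$ in place of $y$. Both preserve
$dx\,d\sigma(y)\,d\sigma(y')$. In particular, $Q$ is a symmetric Markov
operator.

A \emph{model sequence} is a sequence of such pairs
$(W,\chi)=(W_{(n)},\chi_{(n)})$, with $W>0$, satisfying the following
conditions. The index $n$ will usually be suppressed.
\begin{enumerate}
\item[(M1)] The operator
$f\mapsto\int(1-\chi(x,y))f(x+y)\,d\sigma(y)$ has norm $o(1)$ on each
$L^p$, $1<p<\infty$.
\item[(M2)] $QW\le3W$; hence $\int\rho(x,y)\,d\sigma(y)\le3$ for all
$x$.
\item[(M3)] $\rho(x',y)-\rho(x,y)\to0$ in $\PP_W$-probability.
\item[(M4)] $\PP_W(\rho>e^\de)\ge\de$ for some fixed $\de>0$.
\end{enumerate}

\begin{prop}\label{modelprop}
If a model sequence exists, then conditions {\rm(i)} and {\rm(ii)} of
Theorem~\ref{main} both fail.
\end{prop}

\begin{proof}
Let $h$ be continuous on $[0,\infty)$ with $h(u)=o(u)$ at infinity, and
put $\Phi(x)=\int h(\rho(x,y))\,d\sigma(y)$. By (M2), the functions
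$\Phi$ are uniformly bounded, and $h(\rho(x,y))$ and $h(\rho(x',y))$
are uniformly integrable. So (M3) gives
\begin{equation}\label{inv}
\Phi(x')-\Phi(x)\to0\quad\text{in $\PP_W$-probability.}
\end{equation}

\smallskip\noindent\textbf{The spectrum.}
Fix $p\ne2$, let $z=1/p+is$, and take $h(u)=u^z$. Pass to a subsequence
along which the law of $\Phi$ converges, and let $\lambda$ lie in the
support of the limit. Take a continuous $\varphi\ge0$ supported in the
$\e$-disc about $\lambda$, with $\varphi(\lambda)=1$. Then
$f=W^z\varphi(\Phi)$ has $L^p$ norm bounded above and away from $0$. By
(M1), up to an error $o(1)$ in $L^p$, the function
$T_\sigma f-\lambda f$ equals $(\Phi-\lambda)f$ plus
\[
W(x)^z\int\rho(x,y)^z
\bigl(\varphi(\Phi(x+y))-\varphi(\Phi(x))\bigr)\,d\sigma(y).
\]
By H\"older's inequality, (M2) and (\ref{inv}), this integral is
bounded and tends to $0$ in $\PP_W$-probability. Since $|W^z|^p=W$, we
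get $\|T_\sigma f-\lambda f\|_p\le\e\|f\|_p+o(1)$. Hence
$\lambda\in\spec(T_\sigma,L^p)$. Consequently, if this spectrum is
real, then $\operatorname{Im}\E_W\rho^z\to0$ for every $s$.

Let $\omega$ be a vague limit point on $\R$ of the laws of $\log\rho$
restricted to $\{\chi=1\}$. By (M2) and (M4),
$\int e^u\,d\omega\le3$ and $\omega((0,\infty))>0$. The involution
$\iota$ shows that $d\omega(-u)=e^u\,d\omega(u)$. Along the
corresponding subsequence, therefore,
\[
\operatorname{Im}\E_W\rho^z\to
\int_0^\infty\bigl(e^{u/p}-e^{u/p'}\bigr)\sin(su)\,d\omega(u).
\]
As $p\ne p'$, this is the sine transform of a non-zero finite measure
on $(0,\infty)$. It cannot vanish for all $s$, so (i) fails.

\smallskip\noindent\textbf{The growth.}
Now take $\one_{[e^\de,\infty)}\le h\le\one_{(e^{\de/2},\infty)}$, so
that $\E_W\Phi\ge\de$. Assume again that the law of $\Phi$ converges.
Choose $\eta\in(0,\de/4)$ such that $2\eta$ is not an atom of the
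limit, and put $D_0=\{\Phi>2\eta\}$. Then $\PP_W(D_0)\ge\de/2$, and
$\PP_W(x\in D_0,\,x'\notin D_0)\to0$ by (\ref{inv}). Define
\[
D_{j+1}=\bigl\{x\in D_0:\
\sigma\{y:\rho(x,y)>e^{\de/2},\ x+y\in D_j\}>\eta\bigr\}.
\]
From a point of $D_0\setminus D_{j+1}$, the step $x\mapsto x'$ lands
outside $D_j$ with probability at least $\eta$. So (M2) gives
\[
\eta\,\PP_W(D_0\setminus D_{j+1})\le3\,\PP_W(D_0\setminus D_j)+o(1),
\]
and $\PP_W(D_0\setminus D_j)\to0$ for each fixed $j$.

Put $A_a=\{W>a\}$. By induction on $j$, the set $U_\eta^jA_a$ contains
every $x\in D_j$ with $e^{j\de/2}W(x)>a$. Since
$\int_0^\infty|A_a|\,da=1$, it follows that
\[
v_\eta(j)\ge\int_0^\infty|U_\eta^jA_a|\,da\ge e^{j\de/2}\,\PP_W(D_j).
\]
Letting $n\to\infty$ gives $v_\eta(j)\ge\frac\de2e^{j\de/2}$, so (ii)
fails.
\end{proof}

\section{Proof of the criterion: the general case}\label{general}

There are three steps. We first find long chains of sets of
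exponentially increasing measure. Next we describe a smoothing of
densities which always produces (M1)--(M3). Finally we check that, for
densities made from the chains, the smoothing also yields (M4).

\begin{lemma}\label{chain}
Suppose that {\rm(ii)} or {\rm(iii)} of Theorem~\ref{main} fails. Then
there are $\kappa,L>0$ such that, for all large $N$, one can find sets
$B_0,\dots,B_N$ of finite positive measure and numbers
$l_1,\dots,l_N\ge0$ with
\begin{gather}
\sigma*\one_{B_{i-1}}\ge e^{-L-l_i}\quad\text{on }B_i,\label{link}\\
\sum l_i\le LN,\qquad
\log\frac{|B_N|}{|B_0|}\ge\kappa N+\sum l_i.\label{gain}
\end{gather}
\end{lemma}

\begin{proof}
If (ii) fails, take $B_i=U_\eta^iA$ and $l_i=0$, with suitable $\eta$
and $A$.

Suppose that (iii) fails. Then some $\nu\ll\sigma$ has a point
$\lambda\in\spec(T_\nu,L^p)$ outside $\overline{\wh\nu(\wh G)}$, and by
duality we may assume $p<2$. The measure $\nu_1\ll\sigma$ with
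transform $|\wh\nu-\lambda|^2$ is not invertible on $L^p$, although its
transform takes values in an interval $[a,b]$ with $a>0$. So the
spectral radius of $b\de_0-\nu_1$ on $L^p$ exceeds its norm on $L^2$.
Spectral radius is subadditive on commuting operators, so this
inequality survives small perturbations in total variation.
Truncating and normalizing, we obtain a measure $\tau$ such that
$|\tau|\le C\sum_{j\le J}\mu^{*j}$ and $|\wh\tau|\le1$, while its
spectral radius on $L^p$ is greater than $1$.

Fix $q\in(1,p)$. Apply the Marcinkiewicz interpolation theorem, in its
restricted form, to $T_\tau^n$ between $q$ and $2$. It shows that there
is $r>1$ such that, for every large $n$,
\begin{equation}\label{restr}
\|T_\tau^nf\|_q>r^n|B_0|^{1/q}
\quad\text{for some $B_0$ and some $f$ with }|f|\le\one_{B_0}.
\end{equation}
Let $m$ be large and $S=T_\tau^m$. We have $|\tau^{*m}|\le e^K\sigma$
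with $1\le K=O(m\log m)$. If $|f|\le\one_B$, then
$|Sf|\le e^K\sigma*\one_B$, so we can write
\[
Sf=\sum_{k\ge0}e^{K-k}f_k,\quad|f_k|\le\one_{B^k},\quad
B^k=\{e^{K-k-1}<|Sf|\le e^{K-k}\}.
\]
On $B^k$ we have $\sigma*\one_B>e^{-k-1}$. Put $v=|B^k|/|B|$.
Chebyshev's inequality in $L^1$ and in $L^2$ gives $v\le e^{k+1}$ and
$v\le e^{2(k+1-K)}$. Set $s=1/q-1/2\in(0,1/2)$ and $l=(k-2K)_+$. The
weight $\gamma=e^{K-k}v^{1/q}$ of the $k$-th piece then satisfies
\begin{equation}\label{weights}
\gamma\le e^{K+1-k/q'},\qquad\gamma\le e^{1-l/2}v^s.
\end{equation}

Take $n=mN$ in (\ref{restr}) and iterate this decomposition $N$ times.
Since $\sum_k(k+2)^{-2}<1$, some sequence $k_1,\dots,k_N$, with its
sets $B_1,\dots,B_N$ and weights $\gamma_i$, has
\[
\prod_{i=1}^N(k_i+2)^2\gamma_i\ge r^{mN}.
\]
The first bound in (\ref{weights}) gives $\sum k_i=O(N)$. The second,
together with $(k+2)^2\le C_qK^2e^{(1/2-s)l}$, gives
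\[
r^{mN}\le(eC_qK^2)^N\,e^{-s\sum l_i}\,(|B_N|/|B_0|)^s.
\]
Fix $m$ so that $r^m\ge e^{1+s}C_qK^2$. Then (\ref{link}) and
(\ref{gain}) hold with $\kappa=1$ and $L$ large.
\end{proof}

We turn to the smoothing. Call a probability density $w$
\emph{admissible} if it is bounded, positive, and $\sigma*w\le2w$. As
in the algorithm of Rubio de Francia \cite{RdF}, a bounded positive
density $f$ gives rise to the admissible density
\begin{equation}\label{rdf}
w=\sum_{j\ge0}2^{-j-1}\sigma^{*j}*f\ \ge\ f/2.
\end{equation}
Consider any sequence of admissible densities $w$, and put
$c(x,y)=\log(w(x+y)/w(x))$. For every $x$,
\begin{equation}\label{tail}
\int e^{c(x,y)}\,d\sigma(y)\le2.
\end{equation}
Pass to a subsequence along which the $\PP_w$-law of $c$ converges on
$[-\infty,\infty]$. The limit may charge $-\infty$. We can choose
$M=M_n\to\infty$ so slowly that
\begin{equation}\label{gap}
\lim_{u\to\infty}\limsup_{n\to\infty}\PP_w(u<|c|\le3M)=0.
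\end{equation}
Let $\chi=\one_{\{|c|\le M\}}$. Then (M1) holds. Indeed, the part of
the operator with $c>M$ has norm at most $2e^{-M}$ on $L^\infty$ and at
most $1$ on $L^1$, and the part with $c<-M$ is its adjoint.

For $t=0,1,\dots$ put $W_t=Q^tw$, and let $\rho_t$ be the ratio formed
from $W_t$ and $\chi$. Since $f/e\le Qf\le f+\sigma*f$ for $f\ge0$,
\begin{equation}\label{comp}
e^{-t}w\le W_t\le3^tw,\qquad QW_t\le3W_t.
\end{equation}
Call a sequence of events \emph{negligible} if its $\PP_w$-probability
tends to $0$. By (\ref{comp}), we may replace $w$ here by $W_t$ for any
fixed $t$. Moreover, $\iota$ and $\iota'$ take negligible events to
negligible events. To see this, note that the image of $\PP_w$ under
$\iota$ has density $e^{\chi c}$. This density is uniformly integrable
by (\ref{gap}), because
$\E_w[e^{\chi c};\chi c>u]=\PP_w(-M\le c<-u)$ for $u>0$.

\begin{lemma}\label{steps}
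The event $\chi(x',y)\ne\chi(x,y)$ is negligible.
\end{lemma}

\begin{proof}
On this event $\chi(x,y')=1$. As $\iota'$ exchanges $x$ and $x'$, it is
enough to treat the case $\chi(x',y)=1$, $\chi(x,y)=0$. By
(\ref{tail}) and (\ref{gap}), we may assume that $c(x,y)<-3M$. Then
\[
c(x+y,y')=c(x,y')+c(x+y',y)-c(x,y)>M.
\]
Given $x$ and $y$, this has probability at most $2e^{-M}$ by
(\ref{tail}).
\end{proof}

Thus the set of permitted steps is almost unchanged along the walk. The
next lemma says the same about the smoothed ratios. Its proof is a
convexity argument of the kind used for the Choquet--Deny theorem
\cite{CD}.

\begin{lemma}\label{smooth}
Suppose that there is $\de>0$ such that
\begin{equation}\label{drift}
\liminf_{n\to\infty}\PP_{W_t}(\rho_t>e^\de)>\de
\quad\text{for every }t.
\end{equation}
Then a model sequence exists.
\end{lemma}

\begin{proof}
Put $F_t=\chi(x,y)W_t(x)$ and $F_t^*=\chi(x,y)W_t(x+y)$, and let $Q$
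act in the variable $x$. We claim that, for fixed $t$,
\begin{equation}\label{evolve}
F_{t+1}-QF_t\to0,\quad F^*_{t+1}-QF^*_t\to0
\quad\text{in }L^1(dx\,d\sigma).
\end{equation}
The functions $F^*_{t+1}$ and $QF_t^*$ are the integrals over $y'$ of
\[
\chi(x,y)\,W_t\bigl(x+y+\chi(x+y,y')y'\bigr)
\quad\text{and}\quad\chi(x',y)\,W_t(x'+y).
\]
Use Lemma~\ref{steps} twice, the second time with $y$ and $y'$
exchanged. It shows that these integrands agree outside a negligible
event $\mathcal N$. Their integrals over $\mathcal N$ are at most
$\PP_{W_t}(\iota'\iota\mathcal N)$ and
$\PP_{W_t}(\iota\iota'\mathcal N)$, which tend to $0$. The same
argument applies to $F_t$, and (\ref{evolve}) follows.

Let $H=F_t+F_t^*$, $R=F_t^*/H=\rho_t/(1+\rho_t)$ and
$\bar R=QF_t^*/QH$, with the convention $0/0=0$. Put
$m_t=\iint HR^2\,dx\,d\sigma\in[0,2]$. The function $b^2/(a+b)$ is
Lipschitz for $a,b\ge0$, so (\ref{evolve}) gives
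\begin{equation}\label{var}
\iiint H(x',y)\bigl(R(x',y)-\bar R(x,y)\bigr)^2
=m_t-\iint(QH)\bar R^2=m_t-m_{t+1}+o(1).
\end{equation}
Pass to a subsequence along which every $m_t$ converges. The right side
then tends to some $\e_t\ge0$, and $\sum\e_t\le2$. Applying $\iota'$ in
(\ref{var}), we get
\[
\E_{W_t}\,\chi(x,y)\bigl(R(x,y)-\bar R(x',y)\bigr)^2\le\e_t+o(1).
\]
Keeping only the atom $y'=0$ in (\ref{var}), and using $QW_t\le3W_t$,
we get
\[
\E_{W_t}\,\chi(x',y)\bigl(R(x',y)-\bar R(x',y)\bigr)^2
\le3e\,\e_t+o(1).
\]
Since $R=0$ where $\chi=0$, these bounds and Lemma~\ref{steps} yield
\[
\E_{W_t}\bigl(R(x',y)-R(x,y)\bigr)^2\le20\e_t+o(1).
\]
Now take $W=W_t$, where $t=t_n\to\infty$ sufficiently slowly. We have
(M1) and (M2) already, and (M4) follows from (\ref{drift}). By (M2) the
variables $\rho(x,y)$ and $\rho(x',y)$ are tight, so the last estimate
gives (M3).
\end{proof}

\begin{lemma}\label{flow}
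The chains of Lemma~\ref{chain} give admissible densities satisfying
\eqref{drift}.
\end{lemma}

\begin{proof}
We run the chain backwards. Let $X_N$ be uniform on $B_N$. Put
$X_{i-1}=X_i+Y_i$, where $Y_i$ has the law $\sigma$ conditioned on
$X_i+Y_i\in B_{i-1}$. By (\ref{link}), this conditional law is at most
$e^{L+l_i}\sigma$. In particular, $X_i$ has a bounded density $f_i$.
Mix the average of $f_0,\dots,f_N$ in equal parts with a fixed bounded
positive density, and apply (\ref{rdf}). This gives admissible
densities $w$, indexed by $N$, with $w\ge\sum_if_i/(4N+4)$.

Choose $i$ uniformly from $\{1,\dots,N\}$, and write
$(X,Y,l)=(X_i,Y_i,l_i)$. Then $\E l\le L$, and we may assume that $l$
converges in law. The laws of $X$ and $X+Y$ differ by $O(1/N)$ in total
variation. On $\{l\le u\}$ the law of $(X,Y)$ is at most
$8e^{L+u}\PP_w$. Hence negligible events also have probability $o(1)$
when $(x,y)$ is replaced by $(X,Y)$.

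Write $c=c(X,Y)$. Telescoping and Jensen's inequality give
\[
N\,\E c=\E\log w(X_0)-\E\log w(X_N)
\ge\log\frac{|B_N|}{|B_0|}-\log(4N+4).
\]
So $\E c\ge\kappa+\E l-o(1)$ by (\ref{gain}). We also have
$\E e^{c-l}\le2e^L$ by (\ref{tail}), and
$(c-K)_+\le l+e^{c-l-K}$ for any $K$. For a large fixed $K$ and all
large $N$ it follows that
\begin{equation}\label{mean}
\E\min(c,K)\ge\kappa/2.
\end{equation}
In particular $\E|c|$ is bounded, and $\chi(X,Y)=1$ with probability
$1-o(1)$.

Fix $t$. Let $Z(x)$ be the point reached from $x$ by attempting the
steps $y_1,\dots,y_t$ in turn and making those which are permitted.
These steps are taken independent of $(X,Y,l)$. Then
\begin{equation}\label{dom}
\text{on $\{l\le u\}$ the law of $(Z(X),Y)$ is at most }
8e^{L+u}\,\PP_{W_t}.
\end{equation}
By induction on $t$, using (\ref{dom}) and Lemma~\ref{steps}, with
probability $1-o(1)$ we have $Z(X+Y)=Z(X)+Y$ and $\chi(Z(X),Y)=1$. On
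this event
\[
c_t:=\log\rho_t(Z(X),Y)=c+b(X+Y)-b(X),\qquad
b(x)=\log\frac{W_t(Z(x))}{w(x)}.
\]
The variable $b(X)$ is tight by (\ref{gap}) and (\ref{comp}), and
$b(X+Y)$ has asymptotically the same law. Also
$\E e^{c_t-l}\le3e^L$ by (\ref{comp}).

Let $(\bar c,\bar c_t,\bar l,\bar b,\bar b')$ be any limit point in law
of $(c,c_t,l,b(X),b(X+Y))$. By Fatou's lemma, the bounds on $\E l$,
$\E e^{c-l}$ and $\E e^{c_t-l}$ pass to the limit, and so does
(\ref{mean}). Thus $\bar c$ is integrable, $\E\bar c\ge\kappa/2$, and
$\bar b'-\bar b=\bar c_t-\bar c$ has an integrable positive part. The
variables $\bar b$ and $\bar b'$ have the same law, so their
truncations have equal means. Removing the truncation gives
$\E(\bar b'-\bar b)_-\le\E(\bar b'-\bar b)_+$. Therefore
$\E\bar c_t\ge\kappa/2$.

The law of $\bar l$ does not depend on $t$, and
$(\bar c_t)_+\le\bar l+(\bar c_t-\bar l)_+$. So the variables
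$(\bar c_t)_+$ are uniformly integrable, over all $t$ and all limit
points. Hence $\PP(\bar c_t>\de_1,\ \bar l<u)\ge\de_1$ for some
$\de_1,u>0$ independent of $t$. Now (\ref{dom}) gives (\ref{drift})
with any $\de<\de_1e^{-L-u}/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (iii) implies (i). If (ii) or (iii) fails, then
Lemmas~\ref{chain}, \ref{flow} and~\ref{smooth} provide a model
sequence, so (i) and (ii) both fail by Proposition~\ref{modelprop}.
Thus (i) implies (ii), and (ii) implies (iii).
\end{proof}

\section{Proofs of other results}\label{other}

From now on $\mu$ is given by (\ref{bern}). For real $u$, let $\|u\|$
be the distance from $u$ to $\Z$. Put $a(n)=\sum_k\|2nr_k\|^2$. Then
\begin{equation}\label{gauss}
|\wh\mu(n)|=\prod_k\cos(\pi\|2nr_k\|)\le e^{-\pi^2a(n)/2}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm3} (i)}
The function $\sqrt{a(n-n')}$ is an invariant metric on $\Z$. It is not
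discrete, by (\ref{gauss}) and the hypothesis. It is unbounded, because
$\|2nr_k\|^2$ has mean value at least $1/(2\pi^2)$ whenever
$2r_k\notin\Z$. A locally compact group with a dense cyclic subgroup is
compact or discrete \cite[Th.~2.3.2]{Ru}. So the completion of $\Z$ is
not locally compact, and every ball contains an infinite separated
sequence $(n_j)$.

Take such a sequence in a ball of radius $\de/2$. We may assume that
$n_jr_k$ converges modulo $1$ for each $k$. Put
$m_j=2(n_{j+1}-n_j)$, and let $x_{jk}\in(-\frac12,\frac12]$ be
congruent to $m_jr_k$. Then $x_{jk}\to0$ for each $k$. Along a
subsequence, $\sum_kx_{jk}^2\to\alpha\in(0,\de^2]$, which forces
$|m_j|\to\infty$. Along a further subsequence, $\sum_k\e_kx_{jk}$
converges in law to a symmetric variable with variance $\alpha$ and
fourth moment at most $3\alpha^2$. Let $\beta$ be its law modulo $1$.
These sums are asymptotically independent of any finite set of the
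signs, so
\begin{equation}\label{split}
\wh\mu(n+\ell m_j)\to\wh\mu(n)\wh\beta(\ell)\qquad(n,\ell\in\Z).
\end{equation}

Let $\operatorname{Re}z=1/p$, $h(x)=\cos2\pi x$ and $g=e^{zh}$.
Consider $f(x)=\prod_{i=1}^dg(m_{j_i}x)$, and let $j_d,\dots,j_1$ tend
to infinity one after another. The Fourier series of $g$ converges
absolutely, and $(m_{j_i}x)_{i\le d}$ becomes equidistributed in
$(S^1)^d$. So (\ref{split}) gives, for every $\lambda$,
\[
\frac{\|\mu*f-\lambda f\|_p^p}{\|f\|_p^p}\to
\E\,\Bigl|\prod_{i=1}^d\frac{\beta*g}{g}(x_i)-\lambda\Bigr|^p,
\]
where the $x_i$ are independent with density proportional to
$|g|^p=e^h$.

We have $(\beta*g)/g=1+\frac\alpha2(zh''+z^2h'^2)+O(\alpha^2)$, and
integration by parts gives $\E h''=-\E h'^2$. Fix $s>0$, take
$d=\lfloor2s/(\alpha\E h'^2)\rfloor$, and let $\de\to0$. The product
stays bounded, and by the law of large numbers it tends to
$e^{-sz(1-z)}$ in probability. This number is therefore in the
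spectrum. Finally, as $z$ runs over the line $\operatorname{Re}z=1/p$,
the argument of $z(1-z)$ takes every value of modulus at most
$\arcsin|1-2/p|$. \qed

\subsection{Proof of Theorem~\ref{thm2}}
The implications (b)$\Rightarrow$(a) and (c)$\Rightarrow$(d) are
trivial.

\smallskip\noindent(d)$\Rightarrow$(e). Split the frequencies into
$E_\e$ and its complement. The dual of the $\Lambda(q)$ inequality
gives $\|\mu*\one_A\|_2\le C_\e|A|^{1/q'}+\e|A|^{1/2}$.

\smallskip\noindent(e)$\Rightarrow$(c). Fix $q$ and $\e$, and note that
$\|\mu*\one_A\|_{2q}^{2q}\le\|\mu*\one_A\|_2^2$. By interpolation
between $2$ and $2q$, there is $\de>0$ such that
$\|\mu*g\|_q\le\frac\e2\|g\|_q$ whenever $g$ is supported on a set of
measure at most $\de$. Cutting an arbitrary $g$ at height
$\de^{-1/2}\|g\|_2$, we obtain
\[
\|\mu*g\|_q\le\tfrac\e2\|g\|_q+\de^{-1/2}\|g\|_2.
\]
Let $K$ be the $\Lambda(q)$ constant of a finite set $F\subset E_\e$.
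Any $f$ with frequencies in $F$ equals $\mu*g$, where $g$ has
frequencies in $F$ and $\|g\|_2\le\|f\|_2/\e$. So
$K\le K/2+\de^{-1/2}/\e$, and this bounds $K$ independently of $F$.

\smallskip\noindent(e)$\Rightarrow$(b). Given $\eta,\e>0$, Chebyshev's
inequality yields $\de>0$ such that $|U_\eta A|\le(1+\e)|A|$ whenever
$|A|\le\de$. As $|S^1|=1$, this gives $v_\eta(n)\le(1+\e)^n/\de$, and
Theorem~\ref{main} applies.

\smallskip\noindent(a)$\Rightarrow$(e). Suppose that (e) fails. By
Theorem~\ref{thm3}~(i), we may assume that
$\sup_{n\ne0}|\wh\mu(n)|<1$. Then
$\vartheta:=\sup_{n\ne0}\wh\sigma(n)<1$. We shall verify
(\ref{drift}), which contradicts (a) by Lemma~\ref{smooth} and
Proposition~\ref{modelprop}.

For a probability density $V$, put
\[
\mathcal E(V)=\sum_k
\bigl\|\sqrt{V(\cdot+r_k)}-\sqrt{V(\cdot-r_k)}\bigr\|_2^2.
\]
This functional is convex and translation invariant, so convolution
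with a probability measure does not increase it. Let $V$ be admissible,
let $X$ have density $V$, and write $\mathsf h$ for differential
entropy. The chain rule for mutual information and the independence of
the signs give
\[
\mathsf h(\mu*V)-\mathsf h(V)
=I\Bigl((\e_k);X+\sum\e_kr_k\Bigr)
\le\sum_kI(\e_k;X+\e_kr_k)\le\mathcal E(V).
\]
The last step uses the pointwise inequality
\[
\frac u2\log\frac{2u}{u+v}+\frac v2\log\frac{2v}{u+v}
\le\frac{(u-v)^2}{2(u+v)}\le(\sqrt u-\sqrt v)^2.
\]
Iterate this bound and average over a Poisson number of steps. We get
$\mathsf h(\sigma*V)-\mathsf h(V)\le\mathcal E(V)+O(1)$. Since
$V\ge(\sigma*V)/2$, the same bound holds for
$\E_V\log(V(x)/V(x+y))$. Together with (\ref{tail}), this gives
\begin{equation}\label{tight}
\E_V\Bigl|\log\frac{V(x+y)}{V(x)}\Bigr|\le\mathcal E(V)+O(1).
\end{equation}

Choose sets $A$ with $|A|\to0$ and $\|\mu*\one_A\|_2^2\ge\gamma|A|$,
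where $\gamma>0$ is fixed. Put $f=\mu*\one_A/\|\mu*\one_A\|_2$. By
(\ref{gauss}),
\[
\mathcal E(f^2)\le4\pi^2\sum_ma(m)|\wh f(m)|^2\le4\pi^2/\gamma.
\]
Also $\|f\|_1\to0$, so all but $o(1)$ of the mass of $f^2$ lies on a
set of measure $o(1)$. Define $w$ by (\ref{rdf}), starting from
$(1-|A|)f^2+|A|$, and put $V_t=\sigma^{*t}*w$. These densities are
admissible, and $\mathcal E(V_t)\le4\pi^2/\gamma$ for all $t$.

By (\ref{tight}), the variable $c$ is tight, so the event $\chi=0$ is
negligible. Hence $\|W_t-V_t\|_1\to0$ for fixed $t$. In proving
(\ref{drift}) we may therefore replace $W_t$ by $V_t$, and $\log\rho_t$
by $u=\log(V_t(x+y)/V_t(x))$.

For each fixed $K$ we have $\PP_w(w>K)\ge\frac12-o(1)$. Since $c$ is
tight and $V_t\ge e^{-t}w$, also $\PP_{V_t}(V_t>K)\ge\frac12-o(1)$.
Hence $(\int\sqrt{V_t})^2\le\frac12+o(1)$. By the symmetry
$(x,y)\mapsto(x+y,-y)$ and Parseval's identity,
\[
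\E_{V_t}\bigl[(1-e^{u/2})^2;\,u<0\bigr]
=1-\bigl\langle\sigma*\sqrt{V_t},\sqrt{V_t}\bigr\rangle
\ge\frac{1-\vartheta}2-o(1).
\]
By (\ref{tight}), $\E_{V_t}|u|$ is bounded independently of $t$. So
there are $\de_1,K>0$, independent of $t$, such that
$\PP_{V_t}(-K<u<-\de_1)\ge\de_1$ for all large $n$. The same symmetry
gives $\PP_{V_t}(u>\de_1)\ge e^{-K}\de_1$, and (\ref{drift}) follows.
\qed

\subsection{Proof of Theorem~\ref{thm3} (ii)}
Let $d\ge d_0$, with $d_0$ large, and put $B=\lceil\sqrt d\,\rceil$.
The number of vectors $(n_j)\in\Z^d$ with $\sum n_j^2\le d$ is at most
$(e\sum_ne^{-n^2})^d<5^d$. Each non-zero integer $\sum_{j<d}n_jB^j$
formed from such a vector has $O(d\log d)$ prime factors. So some prime
$q=q_d\le6^d$ divides none of these integers. Let $\mathcal R_d$ be the
list of numbers
\[
B^{-j}\quad(1\le j\le d),\qquad
2^i/q\ \text{ and }\ 2^i/(qB^d)\quad(1\le2^i\le q).
\]
Put $H_{d_0}=1$ and $H_{d+1}=qB^dH_d$. Let the numbers $2r_k$ run
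through $u/H_d$, with $u\in\mathcal R_d$ and $d\ge d_0$. Then
$\sum r_k^2<\infty$.

We claim that $a(n)>1/25$ for $n\ne0$; by (\ref{gauss}), this gives the
spectral gap. Write $n=H_dm$ with $qB^d\nmid m$, and suppose that
$\sum_{u\in\mathcal R_d}\|mu\|^2\le1/25$. Since $\|2v\|=2\|v\|$ for
$\|v\|\le1/4$, both $\|m/q\|$ and $\|m/(qB^d)\|$ are at most $2/(5q)$.
So $m$ is congruent modulo $qB^d$ to a non-zero multiple $m'$ of $q$
with $|m'|<B^d/2$. Let $x_j\in(-\frac12,\frac12]$ be congruent to
$m'/B^j$. The integers $n_j=Bx_{j+1}-x_j$ satisfy
$\sum_{j<d}n_jB^j=m'$ and $\sum n_j^2\le(B+1)^2/25\le d$. This
contradicts the choice of $q$.

On the other hand, among the $13^d$ integers $\sum_{j<d}n_jB^j$ with
$0\le n_j\le12$, at least $2^d$ lie in one class modulo $q$.
Subtracting one of them from all, we get a set $F$ of at least $2^d$
multiples of $q$, with digits $|n_j|\le12$. Let $n\in H_dF$. The
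earlier lists and the numbers $2^i/q$ contribute nothing to $a(n)$.
Each $B^{-j}$ contributes $O(1/d)$, and all remaining terms together
contribute $O(1/d)$. By the product formula in (\ref{gauss}), there is
$\e>0$ such that $H_dF\subset E_\e$ for all large $d$.

Suppose that $E_\e$ were a $\Lambda(16)$ set. By the Cauchy--Schwarz
inequality, the eightfold sumset of $F$ would then have at least
$\mathrm{const}\cdot|F|^8\ge\mathrm{const}\cdot256^d$ elements. But it
has at most $193^d$. So (c) of Theorem~\ref{thm2} fails, and by
Theorem~\ref{main} the spectrum is non-real for every $p\ne2$. \qed

\section{Concluding remarks}

\noindent\textbf{1.} Theorem~\ref{main} gives a sufficient condition
for an arbitrary complex measure $\nu$: it is enough that the
normalized symmetrization of $|\nu|$ have subexponential growth. It
also extends the reach of Sarnak's theorem. If the closure of the
Fourier coefficients of a symmetric probability measure $\mu$ has
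capacity zero, then every $\nu\ll\sigma$ has natural spectrum, whatever
the size of $\overline{\wh\nu(\Z)}$.

\medskip\noindent\textbf{2.} The endpoint $p=1$ cannot be added to
Theorem~\ref{main}~(iii). A symmetric probability measure on $S^1$
whose Fourier coefficients tend to zero is compact on $L^p$ for
$1<p<\infty$, and so has subexponential growth. Yet there are Riesz
products of this kind whose spectrum on $L^1$ is not natural
\cite{Za}.

\medskip\noindent\textbf{3.} Theorem~\ref{thm3}~(ii) shows that a
spectral gap does not decide which Bernoulli convolutions have natural
spectrum. It would be interesting to express condition (c) of
Theorem~\ref{thm2} by a count of the integers $n$ with $a(n)\le R$ in
generalized arithmetic progressions. We do not know whether this is
possible.

\end{document}
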